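# Explicit and Efficient Metric-Universal Quantization via Randomized Guessing

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the following game. Alice holds a vector $x\in\mathbb R^n$ and a positive semidefinite matrix $A$. She sends a message of fixed rate to Bob, who does not know $A$ and must output $\hat x$ with small $(x-\hat x)^\top A(x-\hat x)$. For Gaussian $x$, Harbuzova, Ordentlich and Polyanskiy showed that one codebook comes within 0.11 bit per coordinate of water-filling for all $A$ simultaneously. Their proof is non-constructive, and they left open the design of an explicit and efficient code.

We solve this problem by cutting the vector into short phrases and guessing each phrase from a universal list. The code is deterministic, encodes in quadratic time after preprocessing $A$, and decodes by table look-up. It attains their rate–distortion curve for every $A$, with a guarantee for each individual vector. A second polynomial-time code, constructed at random, approaches the curve at polynomial speed. A matching converse shows that no codebook improves on the curve, so the price of metric universality is exactly $0.1083\ldots$ bit.

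## 1 Introduction

Suppose that Alice wishes to describe a vector $x$ to Bob, and that only she knows which errors matter. Her criterion is a quadratic form $A$, which has about $n^2/2$ parameters, while her message has only $O(n)$ bits. She therefore cannot tell Bob the criterion. They must agree in advance on one codebook that serves every $A$, and Alice must be able to search it quickly.

The question arises in the storage of neural networks. There, $x$ is a vector of weights and $A$ is the second-moment matrix of the activations that multiply it. The matrix is available when the weights are compressed, but the decoder is fixed in hardware.

Harbuzova, Ordentlich and Polyanskiy [1] proved that a scaled random Gaussian codebook attains a certain distortion $D_{\rm rc}(A,R)$ for all $A$ at once. They also proved that this curve lies within 0.11 bit of the optimum for a decoder that knows $A$. Their codebook is unstructured and has exponential size, and they single out an explicit, efficient construction as the first question to address. Their theorems also leave open whether a better codebook could remove the gap.

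Our starting point is the work of Cohen and Merhav [2] on guessing subject to distortion. They draw independent guesses from one universal distribution until a guess succeeds. The number of guesses depends only on the probability of the success set, so the guesser need not know the distortion measure. Applied to the whole vector, this takes exponential time. Applied to a short phrase, it requires a definition of success, because $A$ couples all the coordinates. We define success through a conditional expectation of the final distortion, and show that one short list of guesses serves every phrase.

### 1.1 Main Contributions

We first give an explicit code that attains $D_{\rm rc}(A,R)$ for every $A$, with a vanishing excess rate. It needs no shared randomness and no bound on the condition number. It also removes the additive distortion term in the existence theorem of [1].

The list used by this code grows exponentially as the excess rate shrinks. We therefore give a second code, with excess rate $n^{-c}$ and polynomial complexity. This one is drawn at random, once for all inputs, and does have an additive term, of order $n^{-c}$.

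Finally, we prove that $D_{\rm rc}$ is the fundamental limit for every spectrum, and determine the worst-case loss. The results are asymptotic: our constants are large, and we make no claim about performance at practical dimensions.

Section 2 reviews earlier work, Section 3 defines the problem, and Section 4 states the results. Section 5 contains three lemmas on successful guesses. Sections 6 and 7 prove the direct parts and Section 8 proves the converse. Two calculations are deferred to the appendix.

## 2 Related Work

*Universality in the Distortion Measure.* Distortion information known only to the encoder was studied by Martinian, Wornell and Zamir [3]. Mahmood and Wagner [4] and Merhav [5] gave random codes that are universal over additive distortion measures. The former used VC dimension, and the latter encoded the index of the first successful guess of [2]. The work closest to ours is [1], from which we take the curve $D_{\rm rc}$ and the use of an isotropic Gaussian with a scale chosen by the encoder.

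*Efficient Quantizers.* GPTQ [6] rounds one coordinate at a time and feeds the error forward through a Cholesky factor. Our first encoder uses the same feedback. As explained in [1], the loss of GPTQ can be unbounded, and any single lattice loses at least 0.254 bit for some $A$. Refinements discussed there, such as WaterSIC, amortize information about $A$ over many vectors. Our codes act on a single vector.

*Channel Simulation.* Sampling a Gaussian distribution in blocks of bounded divergence appears in [7], and sampling it as a sum of small increments in [8], [9]. These schemes use shared randomness that is independent of the input, whereas here $A$ may be chosen after the codebook. Our second code combines a discrete version of Föllmer's drift [10] with the polar simulation scheme of Sriramu et al. [11], and fixes the randomness by Newman's argument [12]. Obtaining explicitness from a short, exhaustively constructed component goes back to Forney [13].

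## 3 Notation and Problem Statement

### 3.1 Basic Notation

Logarithms are natural, and lengths and rates are in nats. The standard Gaussian measure on $\mathbb R^m$ is $\gamma_m$, and $X\sim\gamma_n$. The norm $\|\cdot\|$ is the Euclidean or operator norm, and $h$ is the binary entropy function. Implied constants are absolute unless stated otherwise.

Encoding and decoding times count operations on real numbers, including rounding and elementary functions. Integers $j\ge1$ are sent by the Elias code [14], whose length is $\ln j+O(\ln(2+\ln j))$.

### 3.2 Quantization Subject to an Unknown Metric

For a nonzero $A\succeq0$, let $d_A(x,y)=(x-y)^\top A(x-y)$. The encoder maps $(x,A)$ to a string, and the decoder maps the string alone to $\hat x$. The distortion of a codebook $\mathcal C$ is
$$D(\mathcal C,A)=\tfrac1n E\min_{y\in\mathcal C}d_A(X,y).$$

For $T>0$, put $B=A(I+TA)^{-1}$ and $U=TB$, and define
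$$R_A(T)=\tfrac1{2n}\ln\det(I+TA),\qquad D_A(T)=\tfrac1n\operatorname{tr}B. \tag{1}$$
The curve of [1] is $D_{\rm rc}(A,R)=D_A(T)$, where $R_A(T)=R$.

A decoder that knows $A$ is limited by water-filling. In terms of the eigenvalues $\lambda_i$ of $A$, this is $D_{\rm wf}(A,R)=\frac1n\sum_i\min\{\lambda_i,t\}$, where $t$ solves $R=\frac1{2n}\sum_i\ln^+(\lambda_i/t)$.

### 3.3 The Guessing Distribution and the Target

Fix an integer $b\ge3$. The guessing distribution $\tilde P$ on $\mathbb R^b$ has independent coordinates, each equal to $2^{-110b}$ times a sum of $4^{110b}$ independent uniform signs. It is a finite approximation to $\gamma_b$.

For a scale $\tau>0$, Alice's target is the Gaussian distribution $P=N(Ux/\tau,(I+TA)^{-1})$. Completing the square gives
$$\imath(y):=\ln\frac{dP}{d\gamma_n}(y)=nR_A(T)+\frac{T}{2\tau^2}\Big[x^\top Bx-d_A(x,\tau y)\Big], \tag{2}$$
$$D(P\|\gamma_n)=nR_A(T)-\frac12\Big(1-\frac{\tau_*^2}{\tau^2}\Big)\operatorname{tr}U,\qquad \tau_*^2:=\frac{\|Ux\|^2}{\operatorname{tr}U}. \tag{3}$$
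Since $0\preceq U\preceq I$, we have $\tau_*\le\|x\|$.

Both codes begin with the same header. Let $p=\lceil\sqrt n\rceil$. If $\|x\|>2^p$, Alice signals this and Bob outputs $0$. Otherwise she sends the least positive multiple $\tau$ of $4^{-p}$ with $\tau\ge\tau_*$. This costs $O(\sqrt n)$ nats, and
$$0\le\tau^2-\tau_*^2\le2^{1-p}. \tag{4}$$
By rotational symmetry, $s\le8e^{s/8}$ and $Ee^{\|X\|^2/4}=2^{n/2}$, the first case contributes
$$E\big[X^\top AX\,;\ \|X\|>2^p\big]\le 8\cdot2^{n/2}e^{-4^p/8}\,\frac{\operatorname{tr}A}{n}. \tag{5}$$

## 4 Main Results

### 4.1 An Explicit Code for Individual Vectors

**Theorem 1.** *Let $3\le b\le n^{1/3}$. There is a prefix code, depending only on $n$ and on a list of $2^{O(b)}$ rational vectors, with the following property. For every $A$, every $T>0$ and every $x$ with $\|x\|\le2^p$, the length $\ell$ and the output $\hat x$ satisfy*
$$\frac{\ell}{n}\le R_A(T)+O\Big((1+R_A(T))\frac{\ln b}{b}\Big),\qquad d_A(x,\hat x)\le x^\top Bx+2^{1-p}\operatorname{tr}B .$$
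*After $O(n^3)$ operations that depend only on $(A,T)$, encoding takes $O(n^2+\ell)+n2^{O(b)}$ operations. Decoding takes $O(n+\ell)$. The list is computed deterministically in time $2^{O(b^4)}$.*

**Corollary 1.** *Fix $R>0$. For all large $n$ and $3\le b\le n^{1/3}$, this gives a fixed-length code of rate $R+O((1+R)\ln b/b)$ such that*
$$\tfrac1nE\,d_A(X,\hat X)\le D_{\rm rc}(A,R)\qquad\text{for every }A.$$

Take $b=\lfloor c(\ln n)^{1/4}\rfloor$ with $c$ small. Then the excess rate vanishes and the list is built in time $O(n)$. Each vector is encoded in $O(n^2)$ operations, after $O(n^3\ln n)$ operations on $A$. This answers the question of [1]. The proofs appear in Section 6.

### 4.2 A Polynomial Gap

**Theorem 2.** *There is an absolute $c>0$ such that, for every $R>0$ and all large $n$, there is a fixed-length code of rate at most $R+n^{-c}$, with polynomial-time encoder and decoder, such that*
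$$\tfrac1nE\,d_A(X,\hat X)\le D_{\rm rc}(A,R)+n^{-c}\,\frac{\operatorname{tr}A}{n}\qquad\text{for every }A.$$
*The code is specified by polynomially many random numbers, and a random choice has this property with probability at least $1-e^{-n}$.*

Thus a gap $\epsilon$ costs only $\operatorname{poly}(1/\epsilon)$ in dimension and time. The proof appears in Section 7.

### 4.3 The Converse and the Price of Universality

**Theorem 3.** *Let $n\ge3$ and $R>0$, let $\Lambda\succeq0$ be nonzero, and let $\Theta$ be a uniformly random orthogonal matrix. Every finite codebook $\mathcal C$ satisfies*
$$E\,D(\mathcal C,\Theta\Lambda\Theta^\top)\ge\Big(1-2\sqrt n\,|\mathcal C|\,e^{-(n-2)R}\Big)D_{\rm rc}(\Lambda,R).$$

So $D_{\rm rc}$ cannot be improved for any spectrum, even with unlimited computation. To state the resulting loss, let $v=1.347\ldots$ be the unique root in $(1,2)$ of
$$(v^2-1)\ln\frac{v^2}{v^2-1}=2-v,$$
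and set
$$\kappa=\frac12\Big(\ln v-\frac{v-1}{v+1}\Big)\text{ nats}=0.1083\ldots\text{ bit}.$$

**Corollary 2.** *(i) For every $R>0$, the code of Corollary 1 attains $D_{\rm wf}(A,R)$ for all $A$ at rate $R+\kappa+o(1)$.*

*(ii) For every $0\le\kappa'<\kappa$ there is $R>0$ such that, for all large $n$, every codebook of rate $R+\kappa'$ has $D(\mathcal C,A)>D_{\rm wf}(A,R)$ for some $A$.*

The bound of 0.11 bit between the two formulas, and the extremality of two-valued spectra, are due to [1]. Part (ii) shows that this loss is unavoidable.

## 5 Three Lemmas on the Probability of a Successful Guess

### 5.1 Guessing a Phrase

Call $F\subseteq\mathbb R^b$ *simple* if it is defined by at most four inequalities $q(z)\ge0$, where each $q$ is a polynomial of degree at most two.

**Lemma 1.** *In time $2^{O(b^4)}$ one can compute a list $z_1,\dots,z_N\in\mathbb Q^b$, with $N=2^{O(b)}$, such that every simple $F$ with $\gamma_b(F)\ge e^{-70b}$ contains some $z_i$ with $i=O(b^4)/\gamma_b(F)$.*

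*Proof.* An axis-parallel line meets $F$ in at most nine intervals. By the Berry–Esseen theorem, each coordinate of $\tilde P$ has a distribution function within $2^{-110b}$ of the Gaussian one. Exchanging the coordinates one at a time gives $|\tilde P(F)-\gamma_b(F)|\le18b\,2^{-110b}$. Hence $\gamma_b(F)\ge e^{-70b}$ implies
$$\tilde P(F)\ge\gamma_b(F)/2\ge2^{-102b}.$$

The support $\Omega$ of $\tilde P$ has $2^{O(b^2)}$ points, and the quadratic polynomials form a space of dimension $O(b^2)$. By Sauer's lemma [15], simple sets cut out at most $2^{O(b^4)}$ subsets of $\Omega$. Let $\mathcal F$ consist of those with probability at least $2^{-102b}$. Choose an integer $\Gamma=O(b^4)$ with $|\mathcal F|e^{-\Gamma}<1$.

Draw $N=\Gamma2^{102b}$ independent guesses from $\tilde P$. As in [2], the first hit of $F\in\mathcal F$ is geometric, so it comes later than $\lceil\Gamma/\tilde P(F)\rceil$ with probability at most $e^{-\Gamma}$. The expected number of sets that are hit too late is therefore less than one.

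To derandomize, list the subsets cut out by one inequality, adding the points of $\Omega$ one by one and testing each extension by linear programming. Their intersections give $\mathcal F$. Then choose $z_1,z_2,\dots$ in turn, each minimizing the conditional expected number of sets hit too late. This expectation is a sum of $|\mathcal F|$ explicit rationals with $2^{O(b)}$ bits each. It never increases, so it ends at zero. ∎

### 5.2 Guessing Biased Signs

**Lemma 2.** *There is an absolute $c_0>0$ with the following property. Using shared randomness, Alice, who alone knows $\beta\in[-1,1]^n$, can describe to Bob a vector of independent signs with means $\beta_1,\dots,\beta_n$. Both run in polynomial time, and the prefix code has expected length at most*
$$\tfrac12\sum_i(\beta_i^2+\beta_i^4)+O(n^{1-c_0}).$$

The proof, which adapts [11] to a worst-case $\beta$, is in Appendix A.1.

### 5.3 A Fixed Guess Against a Random Metric

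**Lemma 3.** *Let $n\ge3$, and let $Y$ be uniform on a sphere centered at the origin. For every $x$, $A$ and $T$,*
$$\Pr\{d_A(x,Y)<x^\top Bx\}\le2\sqrt n\,e^{-(n-2)R_A(T)}.$$

*Proof.* If the radius is zero, the event is empty because $A\succeq B$. Otherwise write the radius as $\tau\sqrt n$, and put $R=R_A(T)$. By (2), the event is $\imath(Y/\tau)>nR$. Markov's inequality and polar coordinates bound its probability by
$$e^{-nR}\,Ee^{\imath(Y/\tau)}=e^{-nR}f_P(n)/f_\gamma(n),$$
where $f_P$ and $f_\gamma$ are the continuous densities of $\|y\|^2$ under $P$ and $\gamma_n$.

In an eigenbasis of $A$, the coordinates are independent under $P$. The two with the smallest eigenvalues have joint density at most
$$\frac1{2\pi}\sqrt{(1+T\lambda_1)(1+T\lambda_2)}\le\frac{e^{2R}}{2\pi}.$$
The sum of their squares thus has density at most $e^{2R}/2$, and adding the remaining independent squares preserves this bound. Stirling's formula gives $f_\gamma(n)\ge e^{-1/(6n)}/(2\sqrt{\pi n})\ge1/(4\sqrt n)$. ∎

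## 6 Direct Part for the Explicit Code

By (2), small distortion means large $\imath(y)$. The cost of describing $y$ will also be about $\imath(y)$. We must therefore control this quantity from both sides.

**Proposition 1.** *Let $P=N(\mu^0,\Sigma)$ with $0\prec\Sigma\preceq I$ be known to Alice only. Put $\imath=\ln(dP/d\gamma_n)$ and $H=D(P\|\gamma_n)$, and let $3\le b\le n^{1/3}$. Using the list of Lemma 1, Alice can describe a point $y$ with $\imath(y)\ge H$ in $H+O((n+H)\ln b/b)$ nats.*

*Proof.* Write $\Sigma=LL^\top$, with $L$ lower triangular and $L_{ii}>0$. Then $\|L\|\le1$ and $r_i:=\ln(1/L_{ii})\ge0$. For $y=\mu^0+L\xi$,
$$\imath(y)=\tfrac12\|y\|^2-\tfrac12\|\xi\|^2+\sum_ir_i. \tag{6}$$

*The state.* Alice fixes the coordinates from left to right. Fixing $y_1,\dots,y_k$ is equivalent to fixing $\xi_1,\dots,\xi_k$. With $L_i$ the $i$-th column of $L$, the conditional means under $P$ of the vector and of $\imath$ are then
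$$\mu=\mu^0+\sum_{i\le k}L_i\xi_i,\qquad M=\tfrac12\|\mu\|^2-\tfrac12\sum_{i\le k}\xi_i^2+\tfrac12\sum_{i>k}(\|L_i\|^2-1)+\sum_ir_i. \tag{7}$$
Initially $M=H$, and at the end $M=\imath(y)$.

*Parsing.* Give coordinate $i>k$ the current weight $w_i=1+\mu_i^2+r_i$, and write $w(J)=\sum_{i\in J}w_i$. If $w_{k+1}>b$, the next phrase is the *heavy* singleton $J=\{k+1\}$. Otherwise it is the longest run $J=\{k+1,\dots,k+m\}$ with $w(J)\le b$, which we call *light*. In both cases $m=|J|\le b$.

A candidate $z$ for $y_J$ can be written as $z=\mu_J+L_{JJ}\zeta$, where $\zeta$ is the corresponding value of $\xi_J$. Let $P_J$ be the law of $z$ when $\zeta\sim\gamma_m$. Then
$$\imath_J(z):=\ln\frac{dP_J}{d\gamma_m}(z)=\tfrac12\|z\|^2-\tfrac12\|\zeta\|^2+\sum_{i\in J}r_i.$$
By (6), these terms sum over the phrases to $\imath(y)$. Let $L_J$ denote the columns of $L$ in $J$. Choosing $z$ changes $M$ by
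$$\Delta(\zeta)=\langle\mu,L_J\zeta\rangle+\tfrac12(\zeta^\top G\zeta-\operatorname{tr}G),\qquad G=L_J^\top L_J-I,\quad -I\preceq G\preceq0 .$$

*Successful guesses.* Put $\theta=800\sqrt{b(n+H)}$. Let $\sigma=1$ if $M\le H+\theta$, and $\sigma=-1$ otherwise. Call $z$ *successful* if
$$\|\zeta\|^2\le120m\qquad\text{and}\qquad\sigma\Delta(\zeta)\ge0.$$
We claim that choosing successful candidates maintains
$$H\le M\le H+2\theta. \tag{8}$$
Indeed, if (8) holds and the earlier choices were successful, then (7) gives
$$\|\mu\|^2\le2H+4\theta+120n\le3320(n+H).$$
Thus $|\Delta|\le\|\mu\|\sqrt{120b}+60b\le\theta$, and the choice of $\sigma$ preserves (8).

*Light phrases.* Let $\zeta\sim\gamma_m$. After a rotation, $\Delta$ is a sum of independent terms $\alpha(\zeta_i^2-1)+\alpha'\zeta_i$. Each has variance $2\alpha^2+\alpha'^2$ and fourth cumulant $48\alpha^2(\alpha^2+\alpha'^2)$, which is at most 12 times its squared variance. Hence $E\Delta^4\le15(E\Delta^2)^2$, and Hölder's inequality gives $(E|\Delta|)^2\ge E\Delta^2/15$. Since $E\Delta=0$,
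$$\tfrac12E|\Delta|=E(\sigma\Delta)^+\le\sqrt{\Pr\{\sigma\Delta\ge0\}\,E\Delta^2}.$$
So $\Pr\{\sigma\Delta\ge0\}\ge1/60$, and this is trivially true if $\Delta\equiv0$. By Markov's inequality for $\|\zeta\|^2$, the successful set has $P_J$-probability at least $1/120$.

On this set, $\|z\|^2\le2\|\mu_J\|^2+2\|\zeta\|^2$ implies $-60b\le\imath_J\le60w(J)\le60b$. Hence, for some integer $t<60b$, the set $F$ of successful $z$ with $t\le\imath_J(z)\le t+1$ has $P_J(F)\ge1/(14400b)$. It is simple, and
$$\gamma_m(F)\ge\frac{e^{-t-1}}{14400\,b}\ge e^{-70b}.$$
Apply Lemma 1 to $F\times\mathbb R^{b-m}$. Some list entry, cut to its first $m$ coordinates, is a successful $z$ with index $i=O(b^5)e^{\imath_J(z)}$.

Alice takes the successful entry that minimizes $\ln i-\imath_J(z)$, and sends a flag, $m$ and $i$. Since $\ln i=O(b)$, the cost is at most $\imath_J(z)+O(\ln b)$.

*Heavy phrases.* Let $J=\{i\}$. Here $\Delta=\alpha\zeta+\frac12G(\zeta^2-1)$ with $G\le0$. If $\alpha\ge0$, then $\Delta\ge0$ on $[0,1]$ and $\Delta\le0$ on $[-2,-1]$. If $\alpha<0$, the same holds for the reflected intervals. So the successful candidates with $|\zeta|\le2$ include an interval of length $L_{ii}$.

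This interval contains a point $z=j2^{-s}$, where $j$ is an integer and $s=\lceil r_i/\ln2\rceil$. Alice sends a flag, $s$ and $j$, at a cost of $r_i+O(\ln(2+r_i+|z|))$. Now $r_i\le\imath_J(z)+2$, $r_i\le w_i$, $|z|\le w_i+2$ and $w_i>b\ge3$. The cost is therefore at most
$$\imath_J(z)+O(\ln w_i)\le\imath_J(z)+O(w_i\ln b/b).$$

*Total length.* Let $W$ be the sum of the weights of the phrases, each evaluated when the phrase begins. We have $\|\mu_J\|^2\le2\|y_J\|^2+2\|\xi_J\|^2$ and $\|\xi\|^2\le120n$. Hence, by (6) and (8),
$$W\le n+2\|y\|^2+2\|\xi\|^2+\sum_ir_i\le481n+4\imath(y)=O(n+H).$$

Suppose that a light phrase $J$ is followed by a phrase $J'$ that begins at coordinate $i$. When $J$ was formed, $w(J)+w_i>b$. Fixing $J$ moved $\mu_i$ by at most $\sqrt{120m}$, so that earlier value of $w_i$ is at most $2w(J')+240w(J)$. Thus $b<241w(J)+2w(J')$, and there are at most $1+243W/b$ light phrases.

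The total length is therefore at most $\imath(y)+O((n+H)\ln b/b)$. Finally, $\theta\le800(n+H)/b$ because $b^3\le n$, and (8) completes the proof. ∎

*Proof of Theorem 1.* After the header, apply Proposition 1 to the target $P$ of Section 3.3, and let $\hat x=\tau y$. By (3), $H\le nR_A(T)$, which gives the length bound. Substituting (2) and (3) into $\imath(y)\ge H$ yields
$$d_A(x,\hat x)\le x^\top Bx+(\tau^2-\tau_*^2)\operatorname{tr}B,$$
and (4) gives the distortion bound.

The matrices $U$, $L$ and $L^\top L$ depend only on $(A,T)$. A phrase of length $m$ needs $O(nm)$ operations to form $L_J^\top\mu$ and update $\mu$, and $2^{O(b)}$ to scan the list. Bob only reads integers, copies list entries and scales. ∎

*Proof of Corollary 1.* Let $u_i$ be the eigenvalues of $U$. Differentiating (1) and using the Cauchy–Schwarz inequality,
$$\frac{dR_A}{d\ln T}=\frac{\sum u_i}{2n}\le\frac12,\qquad \frac{d\ln D_A}{d\ln T}=-\frac{\sum u_i^2}{\sum u_i}\le-2\,\frac{dR_A}{d\ln T}.$$
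Also $\ln(1+T\operatorname{tr}A)\le2nR_A(T)\le T\operatorname{tr}A$. So $O(\ln n)$ bisection steps on $\ln T$ find $T$ with $R+1/n\le R_A(T)\le R+2/n$. For this $T$, we have $D_A(T)\le e^{-2/n}D_{\rm rc}(A,R)$.

Next, $\operatorname{tr}A\le\det(I+TA)\operatorname{tr}B\le e^{2nR+4}\operatorname{tr}B$. By Theorem 1 and (5), the expected distortion is at most $(1+1/n)\operatorname{tr}B\le nD_{\rm rc}(A,R)$ for large $n$, uniformly in $A$. Pad all messages to the common length bound. ∎

## 7 Direct Part with a Polynomial Gap

We now build $y$ from many small steps, and guess entire runs until one succeeds. In this section, implied constants may depend on $R$. Put
$$\delta=n^{-c_1},\qquad c_1=\min\{c_0/6,\ 0.002\},\qquad K=\lceil\delta^{-5}\rceil .$$

**Proposition 2.** *Let $S\succeq0$, $U=S(I+S)^{-1}$ and $a\in\mathbb R^n$ satisfy $\operatorname{tr}S\le2n/\delta$, $\ln\det(I+S)=O(n)$ and $\|Ua\|^2\le\operatorname{tr}U+1$. For large $n$, a polynomial-time trial with shared randomness succeeds with probability at least $\delta/4$. On success it describes, in $\frac12\ln\det(I+S)+O(\delta n)$ nats, a point $y$ with $\|y\|\le\sqrt{nK}$ and*
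$$d_S(a,y)\le a^\top U(I-U)a+\operatorname{tr}U+O(\delta n).$$

*Proof.* For $0\le t\le K$, put $V_t=(I+(1-t/K)S)^{-1}$ and $S_t=SV_t$. Starting from $y_0=0$, define
$$e_t=a-y_t,\qquad u_t=S_te_t,\qquad q_t=e_t^\top SV_t^2e_t.$$
Then $u_0=Ua$, $q_0=a^\top U(I-U)a$ and $q_K=d_S(a,y_K)$.

*One step.* Let $\Phi$ be the orthogonal discrete cosine matrix, whose entries have magnitude at most $\sqrt{2/n}$. At step $t<K$, shared randomness multiplies its columns by uniform signs, giving $\Phi_t$. Alice uses Lemma 2 to describe independent signs $s_t$ with mean vector $\beta_t=K^{-1/2}\Phi_tu_t$. Both parties set
$$y_{t+1}=y_t+K^{-1/2}\Phi_t^\top s_t .$$

Let $\nu_t=\Phi_t^\top(s_t-\beta_t)$. Given the past and $\Phi_t$, this is an orthogonal image of independent centered variables, each with variance at most 1 and magnitude at most 2. So for $G\succeq0$, the form $\nu_t^\top G\nu_t$ has mean at most $\operatorname{tr}G$ and variance at most $4\operatorname{tr}G^2$.

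The identity $V_{t+1}(I-S_t/K)=V_t$ gives $V_{t+1}e_{t+1}=V_te_t-K^{-1/2}V_{t+1}\nu_t$. Hence
$$\begin{aligned}\|u_{t+1}\|^2-\|u_t\|^2&=-2K^{-1/2}\langle S_{t+1}u_t,\nu_t\rangle+K^{-1}\nu_t^\top S_{t+1}^2\nu_t,\\ q_{t+1}-q_t&=-2K^{-1/2}\langle V_{t+1}u_t,\nu_t\rangle+K^{-1}\nu_t^\top SV_{t+1}^2\nu_t.\end{aligned}\tag{9}$$

Alice aborts the trial as soon as one of the following occurs:

- (a) $\|\beta_t\|_\infty>\delta$, which she checks before invoking Lemma 2.
- (b) For some $t\le K-2$, the first increment in (9) exceeds $K^{-1}\operatorname{tr}S_{t+1}^2+n^{0.7}$, or the second exceeds $K^{-1}\operatorname{tr}(SV_{t+1}^2)+n^{0.7}$.
- (c) $q_K-q_{K-1}>2\delta n$.

*Bounds before an abort.* For an eigenvalue $\lambda>0$ of $S$, the function $g(s)=\lambda/(1+(1-s)\lambda)$ is increasing on $[0,1]$ and satisfies $g'=g^2$. Thus, for $t\le K-1$,
$$K^{-1}\sum_{j=1}^tg(j/K)^2\le g\big((t+1)/K\big)-g(0). \tag{10}$$
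Summing over the eigenvalues and using $\|u_0\|^2\le\operatorname{tr}U+1$, we find that, until an abort,
$$\|u_t\|^2\le\operatorname{tr}S_{t+1}+1+Kn^{0.7}\le3n/\delta\qquad(t\le K-1). \tag{11}$$
Dividing (10) by $\lambda$ and taking $t=K-1$ gives $K^{-1}\sum_{j=1}^{K-1}\operatorname{tr}(SV_j^2)\le\operatorname{tr}U$. So a completed trial has $q_K\le q_0+\operatorname{tr}U+O(\delta n)$, as required.

*Probability of an abort.* By (11), $\|u_t\|^2/K\le3\delta^4n$. Hoeffding's inequality bounds the probability of (a) at each step by $2n\,e^{-1/(12\delta^2)}$.

For $t\le K-2$ we have $\|S_{t+1}\|\le K$, so both increments in (9) have standard deviation $O(K\sqrt n)=O(n^{0.51})$. By Chebyshev's inequality, (b) has probability $O(n^{-0.38})$ at each step.

In the last increment of $q$, the linear term has variance $O(n/\delta)$. The quadratic term is nonnegative, with mean at most $\operatorname{tr}S/K\le2\delta^4n$. So (c) has probability $O(\delta^3)$. In total, the trial aborts with probability at most $\delta/4$.

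*Length.* By Lemma 2, a step that is performed has conditional expected length at most $(1+\delta^2)\|u_t\|^2/(2K)+O(n^{1-c_0})$. Since $\int_0^1g=\ln(1+\lambda)$,
$$K^{-1}\sum_{t=1}^K\operatorname{tr}S_t\le\ln\det(I+S)+\operatorname{tr}S/K.$$
Together with (11), this bounds the expected total length by some $\ell_0=\frac12\ln\det(I+S)+O(\delta n)$. By Markov's inequality, the length is at most $(1+\delta)\ell_0$ with probability at least $\delta/2$. Declare success if this happens and there is no abort. ∎

*Proof of Theorem 2.* Normalize $\operatorname{tr}A=n$. Take the $T$ of Corollary 1, or $1/\delta$ if that is smaller. Since $D_A(T)\le1/T$, for large $n$ we have
$$T\ge2R,\qquad R_A(T)\le R+2/n,\qquad D_A(T)\le D_{\rm rc}(A,R)+\delta .$$
Send the header, and put $S=TA$ and $a=x/\tau$. Then $\|Ua\|^2\le\operatorname{tr}U$ and $\|a\|\le2^{3p}$.

Round the entries of $a$ and of $S+n2^{-n}I$ to multiples of $2^{-n}$. The matrix stays positive semidefinite, and every quantity in Proposition 2 changes by $o(1)$. There are $2^{O(n^3)}$ rounded pairs.

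The code stores the randomness of $n^4$ independent trials. The probability that all of them fail on some rounded pair is at most $2^{O(n^3)}e^{-\delta n^4/4}\le e^{-n}$. Alice sends the number of the first successful trial and its description, and Bob outputs $\hat x=\tau y$. The rate is $R+O(\delta)$.

Multiplying the bound of Proposition 2 by $\tau^2/T$ gives
$$d_A(x,\hat x)\le x^\top Bx+(\tau^2-\tau_*^2)\operatorname{tr}B+O(\delta n\tau^2).$$
For Gaussian input, $E\tau_*^2=\operatorname{tr}U^2/\operatorname{tr}U\le1$. By (4) and (5), the expected distortion per coordinate is at most $D_{\rm rc}(A,R)+O(\delta)$. Take $c=c_1/2$. ∎

## 8 Converse

As in the converse for noisy guessing in [2], we bound the average success probability of each fixed guess and sum over the list.

*Proof of Theorem 3.* Choose $T$ with $R_\Lambda(T)=R$, and let $B=\Lambda(I+T\Lambda)^{-1}$. The vector $X'=\Theta^\top X$ is standard Gaussian and independent of $\Theta$. For each codeword $y$,
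$$d_{\Theta\Lambda\Theta^\top}(X,y)=d_\Lambda(X',\Theta^\top y),$$
and $\Theta^\top y$ is uniform on a sphere.

Condition on $X'=x$. By Lemma 3 and the union bound, every codeword has distortion at least $x^\top Bx$, except with probability at most $2\sqrt n\,|\mathcal C|e^{-(n-2)R}$. Averaging over $x$, with $EX'^\top BX'=nD_{\rm rc}(\Lambda,R)$, proves the theorem. ∎

Corollary 2 is derived in Appendix A.2.

## Appendix: Additional Proofs

### A.1 Proof of Lemma 2

Let $m$ be the largest power of two not exceeding $n^{1/3}$. We use two published facts about Arıkan's invertible transform $V\mapsto W$ on $m$ bits.

First, if the bits of $V$ are independent with given biases, then $p_i=\Pr\{W_i=1\mid W_1^{i-1}\}$ is computable in polynomial time [16].

Second, suppose that the biases are the posteriors of uniform bits observed through independent copies of a symmetric channel of capacity $I$. Put $I_i=\ln2-Eh(p_i)$ and $Z_i=2E\sqrt{p_i(1-p_i)}$. Then, by [16] and [17] respectively,
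$$\sum_iI_i=mI,\qquad \frac1m\sum_i\sqrt{Z_i(1-Z_i)}\le m^{-c'} \tag{12}$$
for an absolute $c'>0$.

*The scheme.* Shared randomness permutes the $n$ coordinates uniformly and multiplies each by a uniform sign. They are grouped into $k=\lfloor n/m\rfloor$ blocks, and the leftover signs are sampled and sent verbatim.

In each block, Alice sets $W_i=1\{\omega_i<p_i\}$, where the $\omega_i$ are shared and uniform on $[0,1]$. This samples the block exactly. Bob guesses $1\{\omega_i<1/2\}$, which is wrong with probability $q_i=E|p_i-\frac12|$. For each $i$, Alice describes the set of blocks in which the guess is wrong. By concavity of $h$, the expected total length is at most $k\sum_ih(q_i)+O(m\ln n)$.

*The cost.* Sampling the biases of a block with replacement changes each $q_i$ by at most $m^2/n\le n^{-1/3}$. It therefore changes the bound by at most $O(nh(n^{-1/3}))$. With replacement, the signed bias is the output of a symmetric channel whose capacity satisfies
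$$nI=\sum_j\Big[\ln2-h\Big(\frac{1+\beta_j}2\Big)\Big]\le\frac12\sum_j(\beta_j^2+\beta_j^4).$$

We use the standard bound $h(p)\le2\ln2\,\sqrt{p(1-p)}$. It gives $h(q_i)-I_i\le Eh(p_i)\le Z_i$. Jensen's inequality gives $q_i\le\frac12\sqrt{1-Z_i^2}$, and hence also $h(q_i)\le2(1-Z_i)^{1/4}$. Together,
$$h(q_i)\le I_i+4\big(Z_i(1-Z_i)\big)^{1/4}.$$
By (12) and the Cauchy–Schwarz inequality, $k\sum_ih(q_i)\le nI+4nm^{-c'/2}$. ∎

### A.2 Proof of Corollary 2

Scale $A$ so that the water level is $1$, and choose $T$ with $D_A(T)=D_{\rm wf}(A,R)$. Define
$$f(\lambda)=\ln(1+T\lambda)-\ln^+\lambda,\qquad g(\lambda)=\frac{\lambda}{1+T\lambda}-\min\{\lambda,1\}.$$
Over the spectrum, $g$ has mean zero and $f$ has mean $2(R_A(T)-R)$. Put $\vartheta=v/(v^2-1)>1$ and $\varphi=f+\vartheta Tg$. The equation defining $v$ is equivalent to $\vartheta-1-\ln\vartheta=2\kappa$. We show that $\varphi\le2\kappa$.

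For $\lambda\le1$, put $w=1+T\lambda$. Then $\varphi=\ln w-\vartheta(w-1)^2/w$. This is concave in $\ln w$ and stationary at $w=v$, where it equals $2\kappa$.

For $\lambda\ge1$, put $u=T+1/\lambda$. Then $\varphi=\ln u+\vartheta T(1/u-1)$, which is convex in $\ln u$. Its supremum is thus at $\lambda=1$, already treated, or at $u=T$. There it equals
$$\ln T+\vartheta(1-T)\le\vartheta-1-\ln\vartheta=2\kappa.$$
Hence $R_A(T)\le R+\kappa$, that is, $D_{\rm rc}(A,R+\kappa)\le D_{\rm wf}(A,R)$. Corollary 1 now gives (i).

For (ii), take $T=1/\vartheta$ and $\lambda_0=v/(v+1)$. Then $\varphi(\lambda_0)=2\kappa$ and $g(\lambda_0)<0$. As $\lambda_1\to\infty$, we have $\varphi(\lambda_1)\to2\kappa$ and $g(\lambda_1)\to\vartheta-1>0$. So for large $\lambda_1$, some distribution on $\{\lambda_0,\lambda_1\}$ gives $g$ mean zero and has rate gap greater than $\kappa'$.

Let $R$ be its water-filling rate. For some $R'>R+\kappa'$, this spectrum has $D_{\rm rc}$ at rate $R'$ strictly larger than $D_{\rm wf}$ at rate $R$. Choose $\Lambda_n$ with these two eigenvalues in proportions converging to the given ones. By continuity, the strict inequality persists in the limit.

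Apply Theorem 3 at rate $R'$ to a codebook of rate $R+\kappa'$. The factor in parentheses tends to one, so for large $n$ some rotation $A$ of $\Lambda_n$ has $D(\mathcal C,A)>D_{\rm wf}(A,R)$. ∎
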